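\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cC{\mathcal{C}}
\def\cgp{\mathcal{GP}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The codimension of the components of the Gieseker-Petri locus}
\author{Claude}
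\date{Autonomous unpublished manuscript}
\maketitle

To a line bundle $A$ on a smooth complex projective curve $C$ of genus $g\geq 3$ one attaches the \emph{Petri map}
$$\mu_0(A):H^0(C,A)\otimes H^0(C,K_C\otimes A^{\vee})\rightarrow H^0(C,K_C),$$
which controls the local structure of the varieties $G^r_d(C)$ of linear series. Gieseker \cite{G} proved that all Petri maps on a general curve are injective. The remaining curves form the \emph{Gieseker-Petri locus} $\cgp_g\subset \cM_g$. It is the union of the closed subsets $\cgp^r_{g,d}$, where $r\geq 1$ and $g-d+r\geq 2$. A curve lies in $\cgp^r_{g,d}$ if it carries linear series $(A,V)\in G^r_d(C)$ and $(K_C\otimes A^{\vee},W)\in G^{g-d+r-1}_{2g-2-d}(C)$ such that $\mu_0(A)$ is not injective on $V\otimes W$. When $\rho(g,r,d):=g-(r+1)(g-d+r)$ is negative, this is just the Brill-Noether locus $\cM^r_{g,d}$ of curves having a $\mathfrak g^r_d$.

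Farkas \cite[Theorem 0.1]{F} showed that $\cgp^r_{g,d}$ has at least one component of codimension $1$ whenever $\rho(g,r,d)\geq 0$. Bruno and Sernesi \cite{BS} proved that in this range a component has codimension $1$ provided its general point satisfies $W^{r+1}_d(C)=\emptyset$, which can only happen if $\rho(g,r+1,d)<0$. They conjectured that this proviso is superfluous. The problem is recorded as open in \cite{LC2}, apart from the case $\rho(g,r,d)=0$ and that of the theta-null divisor \cite{T}. Our first result settles it.

\begin{theorem}\label{purity}
Let $r\geq 1$, $g-d+r\geq 2$ and $\rho(g,r,d)\geq 0$. Then every irreducible component of $\cgp^r_{g,d}$ is a divisor in $\cM_g$.
\end{theorem}

The motivation in \cite{F} was the conjecture that $\cgp_g$ itself has pure codimension $1$. This was verified by Castorena \cite{Ca} for $g\leq 8$ and by Lelli-Chiesa \cite{LC1} for $g\leq 13$. Later Lelli-Chiesa \cite{LC2} found a counterexample: the locus $\cM^3_{18,16}$ provides a component of $\cgp_{18}$ of codimension $2$. She suggested that there should be counterexamples in infinitely many genera. We determine exactly which numerical types give rise to non-divisorial components. Call a pair $(r,d)$ \emph{critical} in genus $g$ if
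$$2\leq -\rho(g,r,d)\leq \min\{r-1,\ g-d\}.$$

\begin{theorem}\label{classification}
1) Every irreducible component of $\cgp_g$ which is not a divisor is a component of $\cM^r_{g,d}$ for a critical pair $(r,d)$, and has codimension at most $-\rho(g,r,d)$.

\noindent 2) Conversely, for every critical pair $(r,d)$, the locus $\cM^r_{g,d}$ has a component of codimension exactly $-\rho(g,r,d)$ which is an irreducible component of $\cgp_g$. This component is contained in no other locus $\cgp^{r'}_{g,d'}$ with $d'\leq g-1$.
\end{theorem}

This decides the conjecture in every genus.

\begin{corollary}\label{genera}
The locus $\cgp_g$ has pure codimension $1$ in $\cM_g$ if and only if $g\leq 17$ or $g$ is one of the twenty integers
$$19,\,20,\,21,\,23,\,24,\,25,\,27,\,29,\,31,\,35,\,36,\,39,\,41,\,44,\,49,\,55,\,59,\,65,\,71,\,119.$$
\end{corollary}

It also measures how badly the conjecture fails. Let $\kappa(g)$ denote the largest codimension of an irreducible component of $\cgp_g$.

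\begin{corollary}\label{kappa}
The number $\kappa(g)$ is the maximum of $-\rho(g,r,d)$ over all critical pairs, and equals $1$ if there are none. For $g\geq 8$ one has
$$\sqrt{g/2}-O(g^{1/4})\leq \kappa(g)\leq \sqrt{g/2}-1.$$
For each $k\geq 2$, the smallest genus in which $\cgp_g$ has a component of codimension $k$ is $g=2(k+1)^2$.
\end{corollary}

For instance, the first component of codimension $3$ lies in $\cM^4_{32,29}$. While $\cgp_{119}$ is a divisor, $\cgp_{120}$ has a component of codimension $6$, which lies in $\cM^8_{120,114}$. We do not claim that $\cM^r_{g,d}$ is irreducible, or equidimensional, when $(r,d)$ is critical.

Like the argument in \cite{BS}, the proof of Theorem \ref{purity} rests on the ampleness of dual Picard bundles \cite{FL1}. Bruno and Sernesi regard the Petri map as a morphism of vector bundles and apply Steffen's theorem on degeneracy loci \cite{St}, which requires $h^0(A)$ to be constant. We work instead on the conormal variety of the generic determinantal variety, where jumps of $h^0(A)$ do no harm. In place of Steffen's theorem we use a variant for arbitrary subvarieties of an ample bundle, deduced from the positivity theorem of Fulton and Lazarsfeld \cite{FL2}, \cite{FL3}.

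The curves in Theorem \ref{classification} are found on $K3$ surfaces of Picard number $2$ and are studied by Lazarsfeld's method \cite{L}. These surfaces were used in \cite{LC2} for $g=18$, and by Auel, Haburcak and Knutsen \cite{AHK} in their proof of the Maximal Brill-Noether Loci Conjecture. The latter paper rules out further linear series with negative Brill-Noether number, whereas we have to control the Petri map of every line bundle. To handle Lazarsfeld-Mukai bundles of all ranks at once, we polarize the surface so that both generators of its Picard group have minimal degree. Components of Brill-Noether loci of the expected codimension are known to exist in a wide range (see \cite{Pf}), but we need the codimension of the component containing our particular curves. We obtain it by specializing to an elliptic $K3$ surface.

The paper is organized as follows. Theorem \ref{purity} is proved in Section 1 and the first half of Theorem \ref{classification} in Section 2. We construct the $K3$ surfaces in Section 3, and in Section 4 we analyze the Petri maps of their curve sections, which gives the second half. Section 5 contains the arithmetic leading to the two corollaries.

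\section{Purity of the Gieseker-Petri loci of fixed type}

It is convenient to index our loci by $a:=r+1$ and $b:=g-d+r$, so that
$$d=g-1+a-b\quad\mbox{and}\quad \rho(g,r,d)=g-ab.$$
We write $\cgp_g(a,b):=\cgp^r_{g,d}$. A \emph{Petri relation} for a line bundle $A$ is a non-zero element of $\Ker\mu_0(A)$, and its \emph{rank} is its rank as a tensor. By Riemann-Roch, $[C]\in \cgp_g(a,b)$ if and only if there exists $A\in \Pic^d(C)$ with $h^0(A)\geq a$ having a Petri relation of rank at most $\min\{a,b\}$. With this description the locus is defined, and empty, when $\min\{a,b\}=1$. Since $\cgp_g(a,b)=\cgp_g(b,a)$, we may always assume that $a\leq b$. By Clifford's theorem only finitely many of these loci are non-empty.

We shall use the following theorem of Fulton and Lazarsfeld (\cite{FL3}, see also \cite{FL2} and \cite[Theorem 12.1]{Fu}): \emph{if $\cH$ is an ample vector bundle of rank $h$ on a projective scheme, then the intersection of the zero section with a non-empty cone of pure dimension $h$ in $\cH$ has positive degree.} It has the following consequence, which for degeneracy loci goes back to \cite{St}.

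\begin{proposition}\label{krull}
Let $p:X\rightarrow B$ be a projective morphism of irreducible quasi-projective varieties, $\cH$ a vector bundle of rank $h$ on $X$ which is ample on the fibres of $p$, and $\phi:X\rightarrow \cH$ a section. Let $\Gamma$ be an irreducible closed subvariety of the total space of $\cH$ which dominates $B$ and has dimension $\dim B+h-1$. Then every irreducible component of $\Delta:=p(\phi^{-1}(\Gamma))$ has codimension at most $1$ in $B$.
\end{proposition}

\begin{proof}
Suppose not. After shrinking $B$, we may assume that $B$ is affine and that $\Delta$ is non-empty of codimension at least $2$. Let $B^0\subset B-\Delta$ be a dense open set over which $\Gamma$ is flat. We fix a point $y\in \Gamma\cap \phi(X)$, lying over $o\in \Delta$, and an irreducible curve $T\subset \Gamma$ through $y$ which meets the inverse image of $B^0$. The closure $B_1\subset B$ of the image of $T$ is a curve through $o$, and $B_1\cap \Delta$ is finite.

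Take $\dim B-2$ general linear combinations of generators of the ideal of $B_1$. Their zero locus has pure dimension $2$ and meets $\Delta$ in a finite set. Let $B_2$ be a component of it containing $B_1$. Shrinking $B$ again, we may assume that $B_2\cap \Delta=\{o\}$. Let $\Gamma'$ be an irreducible component of $\Gamma\times_B B_2$ containing $T$, with its reduced structure. By flatness over $B^0$, the variety $\Gamma'$ dominates $B_2$ and has dimension $h+1$. The scheme $Z:=\phi^{-1}(\Gamma')$ is non-empty and supported on $p^{-1}(o)$. Hence $Z$ is projective and $\cH_{|Z}$ is ample.

Choose a non-zero regular function $z$ on $B_2$ with $z(o)=0$, and let $D\subset \Gamma'$ be the principal divisor it defines. Then $\phi^{-1}(D)$ and $Z$ have the same support. The section $\phi$ is a regular embedding with normal bundle $\cH$. Refined Gysin maps commute \cite[Theorem 6.4]{Fu}, so in $A_0(Z)$ we have
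$$\phi^![D]=D\cdot \phi^![\Gamma']=c_1\bigl(\OO(D)_{|Z}\bigr)\cap \phi^![\Gamma']=0.$$
On the other hand, $\phi^![D]$ is by definition the intersection of the zero section of $\cH_{|\phi^{-1}(D)}$ with the normal cone of $\phi^{-1}(D)$ in $D$. This cone is non-empty of pure dimension $h$. Thus $\phi^![D]$ has positive degree, a contradiction.
\end{proof}

The next statement contains Theorem \ref{purity}, as well as the case $\rho(g,r,d)=-1$, which is due to Steffen.

\begin{theorem}\label{purity2}
If $2\leq a\leq b$ and $ab\leq g+1$, then every irreducible component of $\cgp_g(a,b)$ is a divisor in $\cM_g$.
\end{theorem}

\begin{proof}
The question is \'etale local on the moduli stack. We may therefore work with a family of curves $\cC\rightarrow B$, where $B$ is a smooth irreducible affine variety \'etale over the stack, and assume that the family has a section $\Sigma$ and trivial Hodge bundle. Let $J:=\Pic^d(\cC/B)$, let $\cP$ be the Poincar\'e bundle trivialized along $\Sigma$, and let $\pi:\cC\times_B J\rightarrow J$ be the projection. For $m\gg 0$ we consider the restriction map
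$$\phi:\cE:=\pi_*\bigl(\cP(m\Sigma)\bigr)\longrightarrow \cF:=\pi_*\bigl(\cP(m\Sigma)_{|m\Sigma}\bigr)$$
between vector bundles of ranks $m+a-b$ and $m$. At a point $x=(C,A)$ its kernel and cokernel are $H^0(A)$ and $H^1(A)$. On each fibre of $J\rightarrow B$ the bundle $\cE^{\vee}$ is ample (\cite{FL1}, \cite[VII.2]{ACGH}) and $\cF$ is an iterated extension of trivial bundles. Hence $\cH:=\cE^{\vee}\otimes \cF$ is ample on the fibres. We set $h:=\rk \cH$ and denote by $\PP\rightarrow J$ the bundle of lines in $\cH^{\vee}=\cF^{\vee}\otimes \cE$. As $B$ is affine, $\OO_{\PP}(1)$ is ample.

\smallskip
\noindent\emph{The conormal variety.} We define the closed subset
\begin{align*}
\Lambda:=\bigl\{(\psi,[t])\in \cH\times_J\PP:\ & \psi\circ t=0,\ \ t\circ \psi=0,\\
& \dim\Ker\psi\geq a,\ \ \rk t\leq a\bigr\}.
\end{align*}
Given a point of $\Lambda$ over $x\in J$, there are subspaces $V\subset \cE_x$ of dimension $a$ and $I\subset \cF_x$ of codimension $b$ such that
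$$\Img t\subset V\subset \Ker\psi\quad\mbox{and}\quad \Img\psi\subset I\subset \Ker t.$$
The existence of $I$ uses that $a\leq b$. Conversely, these inclusions imply that $(\psi,[t])\in\Lambda$. Thus $\Lambda$ is the image of a bundle with fibres $\Hom(\cE_x/V,I)\times \PP\Hom(\cF_x/I,V)$ over a fibre product of two Grassmann bundles, and so it is irreducible. Its image in $\cH$ has codimension $ab$, and the fibre over a general point of this image is $\PP^{ab-1}$. Therefore
$$\dim\Lambda=\dim B+g+h-1.$$

Let $Y\subset \PP$ be the reduced closed subscheme of points $(x,[t])$ with $(\phi_x,[t])\in \Lambda$. Its points are the triples $(C,A,[t])$, where $h^0(A)\geq a$ and
$$t\in \Hom\bigl(H^1(A),H^0(A)\bigr)=H^0(A)\otimes H^0(K_C\otimes A^{\vee})$$
has rank at most $a$. In local frames, the derivative $\partial_v\phi$ along $v\in H^1(\OO_C)$ induces, up to sign, the cup product with $v$ from $H^0(A)$ to $H^1(A)$ (see \cite[IV.4]{ACGH}). So $\mu_0(A)(t)$ is, up to sign, the linear form $v\mapsto \mathrm{tr}(t\circ \partial_v\phi)$. Consequently the Petri map defines a morphism $\OO_Y(-1)\rightarrow \OO_Y^{\oplus g}$, that is, sections $\tau_1,\ldots,\tau_g$ of $\OO_Y(1)$. A point $s\in B$ maps to $\cgp_g(a,b)$ precisely when these sections have a common zero on the fibre $Y_s$.

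\smallskip
\noindent\emph{Making the equations general.} Fix $N\gg 0$ such that $\OO_{\PP}(N)$ is very ample and each $\tau_i^N$ extends to a section $f_i^0$ of $\OO_{\PP}(N)$. Let $U\subset H^0(\OO_{\PP}(N))$ be a finite-dimensional subspace which contains the $f_i^0$, has no base points and separates points. We set $B':=B\times U^g$ and
$$\widetilde\Gamma:=\bigl\{(\psi,[t],f_1,\ldots,f_g)\in \Lambda\times U^g: f_1(t)=\cdots=f_g(t)=0\bigr\}.$$
This is a vector bundle over $\Lambda$, so it is irreducible, of dimension $\dim B'+h-1$. Let $\Gamma\subset \cH\times U^g$ be its image under the proper map forgetting $[t]$.

We claim that $\widetilde\Gamma\rightarrow \Gamma$ is generically finite. Indeed, take a general point $(\psi,[t])\in\Lambda$. Since $g\geq ab-1$, any $g$ general members of $U$ vanishing at $[t]$ have only finitely many common zeros on the fibre $\PP^{ab-1}$ of $\Lambda$ over $\psi$. Hence $\dim\Gamma=\dim B'+h-1$. Moreover $\Gamma$ surjects onto $B'$. To see this, note that $\Lambda\cap\{\psi=0\}$ surjects onto $J$. Its fibre over any point of $B$ is thus a projective subvariety of $\PP$ of dimension at least $g$, on which any $g$ sections of $\OO_{\PP}(N)$ have a common zero.

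We can now apply Proposition \ref{krull} to $J\times U^g\rightarrow B'$ and to the pull-backs of $\cH$ and $\phi$. It shows that all components of
$$\Delta=\bigl\{(s,f_1,\ldots,f_g)\in B': f_1,\ldots,f_g \mbox{ have a common zero on } Y_s\bigr\}$$
have codimension at most $1$. As $B'$ is smooth, $\Delta$ is locally the zero set of one function. The same then holds for its inverse image under $s\mapsto (s,f_1^0,\ldots,f_g^0)$, which is the inverse image of $\cgp_g(a,b)$ in $B$. By Gieseker's theorem this set is not all of $B$, so each of its components has codimension $1$.
\end{proof}

\begin{remark}
Bruno and Sernesi work with the locus $P^r_{g,d}$ of curves for which $G^r_d(C)$ is not smooth of dimension $\rho(g,r,d)$. For $d\leq g-1$ it coincides with $\cgp^r_{g,d}$, and these loci already cover $\cgp_g$. For $d\geq g$ it can be larger, and then it need not be pure. For example, passing to the residual series shows that $\cM^3_{18,16}\subset P^3_{18,18}$. By \cite{LC2}, the latter locus therefore has a component of codimension $2$, although $\rho(18,3,18)=6$.
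\end{remark}

\section{Inclusions between Gieseker-Petri loci}

From now on we set $k:=ab-g=-\rho(g,r,d)$. In this notation $(r,d)$ is critical if and only if
\begin{equation}\label{critical}
2\leq k\leq a-2\quad\mbox{and}\quad k\leq b-a+1.
\end{equation}
The two upper bounds are explained by the following inclusions. The first is essentially \cite[Proposition 2.2]{LC2}.

\begin{proposition}\label{inclusions}
Let $2\leq a\leq b$.
\begin{enumerate}
\item If $k\geq b-a+2$, then $\cgp_g(a,b)\subset \cgp_g(a-1,b-1)$.
\item If $a<b$ and $k\geq a-1$, then $\cgp_g(a,b)\subset \cgp_g(a,b-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A\in \Pic^d(C)$, and let $V\subset H^0(A)$ and $W\subset H^0(K_C\otimes A^{\vee})$ have dimensions $a$ and $b$. The kernel of $\mu_0(A)$ on $V\otimes W$ has dimension at least $k$.

(1) The tensors of rank less than $a$ form a subvariety of codimension $b-a+1$ in $\PP(V\otimes W)$. It meets the projectivized kernel, so $A$ has a Petri relation of rank at most $a-1$.

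(2) The kernel $M_V$ of the evaluation map $V\otimes \OO_C\rightarrow A$ has rank $a-1$ and degree at least $-d$. Since $d<g-1$, the bundle $G:=M_V\otimes K_C\otimes A^{\vee}$ has positive degree. Furthermore $h^0(G)\geq k\geq \rk G$. If every non-zero section of $G$ were nowhere vanishing, $G$ would be trivial. Hence there is a Petri relation
$$t\in V\otimes H^0\bigl(K_C\otimes A^{\vee}(-p)\bigr)$$
for some $p\in C$. It gives a Petri relation of rank at most $a=\min\{a,b-1\}$ for $A(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}, part 1]
Let $Z$ be a component of $\cgp_g$ of codimension at least $2$. Among the pairs $2\leq a\leq b$ such that $Z\subset \cgp_g(a,b)$, choose one with $ab$ minimal. Then $Z$ is a component of $\cgp_g(a,b)$, so $k\geq 2$ by Theorem \ref{purity2}. By minimality, Proposition \ref{inclusions}(1) gives $k\leq b-a+1$. In particular $a<b$, and Proposition \ref{inclusions}(2) gives $k\leq a-2$. Thus $(r,d)$ is critical. Finally, every component of $\cM^r_{g,d}$ has codimension at most $-\rho(g,r,d)$ by \cite{St}.
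\end{proof}

\section{Gaussian maps on elliptic $K3$ surfaces}

In this section and the next we fix $a,b,k$ satisfying (\ref{critical}), and we set
$$\alpha:=a-2,\qquad \beta:=b-2,\qquad n:=g-1-\alpha-\beta=\alpha\beta+\alpha+\beta+3-k.$$
Thus $2\leq k\leq \alpha<\beta$ and $k\leq \beta-\alpha+1$. We consider $K3$ surfaces $S$ with two ample line bundles $L$ and $M$ such that
\begin{equation}\label{lattice}
L^2=2\alpha,\qquad M^2=2\beta,\qquad L\cdot M=n.
\end{equation}
The class $H:=L+M$ satisfies $H^2=2g-2$. No curve has $H$-degree $1$, so $|H|$ is base point free \cite{SD}. Let $C\in |H|$ be smooth, and denote by $L_C$ and $M_C$ the restrictions of $L$ and $M$. Then $K_C=L_C\otimes M_C$ and $\deg L_C=d$. By Kodaira vanishing, restriction gives isomorphisms
$$H^0(S,L)\cong H^0(C,L_C)\quad\mbox{and}\quad H^0(S,M)\cong H^0(C,M_C),$$
and these spaces have dimensions $a$ and $b$.

The \emph{Gaussian map} of a line bundle $A$ on $C$ is
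$$\mu_1(A):\Ker\mu_0(A)\rightarrow H^0(K_C^{\otimes 2}),\qquad \sum_i s_i\otimes t_i\mapsto \sum_i t_i\, ds_i.$$
Its kernel consists of the sections of $A\boxtimes (K_C\otimes A^{\vee})$ on $C\times C$ which vanish doubly along the diagonal. In particular, injectivity of $\mu_1(A)$ is an open condition in families.

\begin{proposition}\label{gauss}
There exists a $K3$ surface $S$ with $\Pic(S)=\ZZ L\oplus \ZZ M$, where $L$ and $M$ are ample and satisfy (\ref{lattice}), such that $\mu_1(L_C)$ is injective for a general $C\in |H|$.
\end{proposition}

\begin{proof}
Consider the even lattice with basis $F,F',\sigma$ and products
$$F^2=F'^2=0,\quad \sigma^2=-2,\quad F\cdot F'=\beta,\quad F\cdot \sigma=1,\quad F'\cdot \sigma=a-k.$$
It has signature $(1,2)$, so it is the Picard lattice of a projective $K3$ surface $S_0$ \cite[Corollary 2.9]{Mo}. After applying reflections and a change of sign, we may assume that $F$ is nef. If $R=xF+yF'+z\sigma$ has square $-2$, then $z\neq 0$ because $\beta\geq 2$, and one computes
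$$(R\cdot F)(R\cdot F')=\beta(z^2-1)+(a-k)z^2>0.$$
Hence every $(-2)$-curve meets both $F$ and $F'$ positively. It follows that $F'$ is nef, that $M:=F+F'$ is ample, and that $|F|$ is an elliptic pencil with irreducible fibres. The class $\sigma$ is effective by Riemann-Roch. It is the sum of a section and some fibres, and $\sigma^2=-2$ shows that it is a section. As $a\geq 4$, the class $L:=\sigma+(a-1)F$ is ample. The classes $L$ and $M$ satisfy (\ref{lattice}).

Let $C\in |L+M|$ be smooth. We have $H^0(S_0,F'-F)=0$, since $F'$ is nef and $F'\cdot(F'-F)<0$. Also $H^1(S_0,-L-2F)=0$ by Kodaira vanishing. As $M-2F=F'-F$, the restriction sequence gives
\begin{equation}\label{vanishing}
H^0\bigl(C,M_C(-2F)\bigr)=0.
\end{equation}
Let $\xi,\eta$ be a basis of $H^0(S_0,F)$ and let $s$ be an equation of $\sigma$. The $a$ sections $s\,\xi^i\eta^{a-1-i}$ form a basis of $H^0(L_C)$. To a tensor $t=\sum_i s\,\xi^i\eta^{a-1-i}\otimes t_i$, with $t_i\in H^0(M_C)$, we associate the binary form
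$$T(X,Y):=\sum_{i=0}^{a-1}t_iX^iY^{a-1-i}.$$
The function $\xi/\eta$ is non-constant on $C$. Therefore, if $t\in\Ker\mu_1(L_C)$, then $[\xi:\eta]$ is a double root of $T$ over the function field of $C$, that is, $T=(\eta X-\xi Y)^2\,T_1$. Since $\xi$ and $\eta$ have no common zero, Gauss' lemma over the local rings of $C$ shows that the coefficients of $T_1$ are regular sections of $M_C(-2F)$. By (\ref{vanishing}) we get $t=0$. Thus $\mu_1(L_C)$ is injective.

The classes $L,M,F$ form a basis of $\Pic(S_0)$, so $\ZZ L\oplus\ZZ M$ is primitive in $H^2(S_0,\ZZ)$. By the local Torelli theorem, a very general small deformation $(S,L,M)$ of $(S_0,L,M)$ has Picard group $\ZZ L\oplus \ZZ M$. The curve $C$ deforms along with the surface, because $H^1(S_0,H)=0$. Ampleness and the injectivity of $\mu_1$ are open conditions, and the result follows.
\end{proof}

\section{Non-divisorial components of the Gieseker-Petri locus}

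We fix a surface $S$ as in Proposition \ref{gauss}. The aim of this section is the following result.

\begin{theorem}\label{k3petri}
Let $C\in |H|$ be general. Then $L_C$ and $M_C$ are the only line bundles on $C$ whose Petri map is not injective, and all their Petri relations have rank $a$.
\end{theorem}

The class $\omega:=(n-2\beta)L+(n-2\alpha)M$ is ample, and $\omega\cdot L=\omega\cdot M$. We define the \emph{degree} of a sheaf with first Chern class $xL+yM$ to be $x+y$. This is proportional to the $\omega$-degree, and stability will always mean slope stability with respect to it. We put
$$\delta:=-\tfrac12(L-M)^2=\alpha\beta+3-k\geq 2\beta+1.$$
A class $D=xL+(1-x)M$ of degree $1$ satisfies
$$\tfrac12D^2=\alpha x+\beta(1-x)+\delta x(1-x).$$
This concave function of $x$ is positive at $0$ and $1$, and less than $-1$ at $-1$ and $2$. An effective divisor of degree $1$ is reduced and irreducible, so it has square at least $-2$ and therefore lies in $|L|$ or $|M|$. Since all members of $|L|$ and $|M|$ are irreducible, these systems have no fixed components, hence no base points \cite{SD}.

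The Mukai vector of a sheaf $G$ is $v(G):=(\rk G,\,c_1(G),\,\chi(G)-\rk G)$, and $(x,D,y)^2:=D^2-2xy$. A stable sheaf satisfies $v(G)^2\geq -2$ and moves in a moduli space of dimension $v(G)^2+2$ \cite{Mu}.

\begin{definition}
A non-zero torsion-free sheaf $G$ on $S$ is \emph{positive} if it is globally generated and $\Hom(G,\OO_S)=0$, that is, $H^2(G)=0$. For such a sheaf we set
$$u(G):=\rk G+h^1(G),\qquad w(G):=h^0(G)-\rk G,\qquad \gamma(G):=\tfrac12c_1(G)^2.$$
\end{definition}

Non-zero torsion-free quotients of positive sheaves are positive. Since $\Ext^1(G,\OO_S)=H^1(G)^{\vee}$, a positive sheaf has a universal extension
$$0\longrightarrow H^1(G)\otimes \OO_S\longrightarrow \widetilde G\longrightarrow G\longrightarrow 0.$$
Using $H^1(\OO_S)=0$, one sees that $\widetilde G$ is positive, that $H^1(\widetilde G)=0$, and that $v(\widetilde G)=(u(G),c_1(G),w(G))$. The next lemma is the usual stability argument for sheaves of minimal degree (compare \cite{L}, \cite{Y}).

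\begin{lemma}\label{positive}
A positive sheaf $G$ has $\deg G\geq 1$ and $w(G)\geq 1$. If $\deg G=1$, then $G$ is stable, $c_1(G)\in\{L,M\}$, and
\begin{equation}\label{uw}
u(G)\,w(G)\leq \gamma(G)+1.
\end{equation}
\end{lemma}

\begin{proof}
General sections give injections $\OO_S^{\oplus \rk G}\rightarrow G\rightarrow G^{\vee\vee}$, so $c_1(G)$ is effective. If $\deg G=0$, the composition is an isomorphism and $G$ is trivial. If $w(G)=0$, then $G$ is again trivial. Both are excluded. Suppose that $\deg G=1$. Every non-zero torsion-free quotient of $G$ has degree at least $1$, so $G$ is stable. The same applies to $\widetilde G$, and (\ref{uw}) is the inequality $v(\widetilde G)^2\geq -2$.
\end{proof}

\begin{lemma}\label{extremal}
Let $Q$ and $N$ be positive sheaves of degree $1$ with $c_1(Q)\neq c_1(N)$. Suppose that the integers $u(Q)-u(N)$ and $w(N)-w(Q)$ are positive, with product at least $\alpha\beta+1-k$. Then they are equal to $\gamma(Q)$ and $\gamma(N)$ respectively, $N$ is a line bundle, $u(Q)=\gamma(Q)+1$ and $w(Q)=1$.
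\end{lemma}

\begin{proof}
By (\ref{uw}) the two integers are at most $\gamma(Q)$ and $\gamma(N)$, and $\{\gamma(Q),\gamma(N)\}=\{\alpha,\beta\}$. Unless both bounds are attained, the product is at most $\alpha\beta-\alpha\leq \alpha\beta-k$. Hence $u(Q)=\gamma(Q)+1$, $w(N)=\gamma(N)+1$ and $u(N)=w(Q)=1$. Thus $N$ has rank $1$ and $\chi(N)=\gamma(N)+2=\chi(N^{\vee\vee})$, so that $N=N^{\vee\vee}$.
\end{proof}

The main point is that a surjection between positive sheaves of degree $1$ can change the determinant only in this extremal situation.

\begin{proposition}\label{key}
Let $Q\rightarrow N$ be a surjection between positive sheaves of degree $1$ with $c_1(Q)\neq c_1(N)$. Then $N$ is a line bundle, $\rk Q\geq a-1$, $u(Q)=\gamma(Q)+1$ and $w(Q)=1$.
\end{proposition}

\begin{proof}
The kernel $P$ is torsion-free of degree $0$, and we write $v(P)=(x,\pm(L-M),-y)$, where $x\geq 1$. Assume first that $P$ is stable. Then $v(P)^2\geq -2$ reads
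\begin{equation}\label{xy}
xy\geq \delta-1=\alpha\beta+2-k.
\end{equation}
As $P$ is stable of degree $0$ with $c_1(P)\neq 0$, there are no non-zero maps between $P$ and $\OO_S$ in either direction. So $H^0(P)=H^2(P)=0$, $h^1(P)=y-x$, and we have an exact sequence
$$0\rightarrow H^0(Q)\rightarrow H^0(N)\rightarrow H^1(P)\rightarrow H^1(Q)\rightarrow H^1(N)\rightarrow 0.$$
It shows that the integers
\begin{align*}
x'&:=u(Q)-u(N)=x+h^1(Q)-h^1(N),\\
y'&:=w(N)-w(Q)=x+h^0(N)-h^0(Q)
\end{align*}
are both at least $x$, and that $x'+y'=x+y$. Therefore $x'y'-xy=(x'-x)(y'-x)\geq 0$. By (\ref{xy}), Lemma \ref{extremal} applies. It gives all the assertions except the one on $\rk Q$, and it also gives $\{x',y'\}=\{\alpha,\beta\}$. Thus $x\leq \alpha$ and $x+y=\alpha+\beta$. If $x\leq \alpha-1$, then
$$xy\leq (\alpha-1)(\beta+1)=\alpha\beta-(\beta-\alpha+1)\leq \alpha\beta-k,$$
contradicting (\ref{xy}). Hence $\rk Q=x+1=a-1$.

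In general, factor the given map as a chain of surjections
$$Q=Q_0\rightarrow Q_1\rightarrow\cdots\rightarrow Q_l=N$$
between positive sheaves of degree $1$ and strictly decreasing rank, with $l$ maximal. The kernel $P_i$ of $Q_i\rightarrow Q_{i+1}$ is stable. Indeed, a saturated subsheaf $0\neq P'\subsetneq P_i$ of non-negative degree would give a torsion-free quotient $Q_i/P'$ of degree at most $1$, hence of degree $1$, which could be inserted in the chain. By the first case, $c_1(Q_i)\neq c_1(Q_{i+1})$ forces $Q_{i+1}$ to be a line bundle. So the first Chern class changes only at the last step. We conclude that $N$ is a line bundle, that $\rk Q\geq \rk Q_{l-1}=a-1$, and that $u(Q_{l-1})=\gamma(Q)+1$.

Finally, since $\Ext^1(\widetilde Q,\OO_S)=0$, the surjection $\widetilde Q\rightarrow Q_{l-1}$ lifts to a map $\widetilde Q\rightarrow \widetilde Q_{l-1}$. Its image is positive, so it has degree at least $1$, and by stability of $\widetilde Q_{l-1}$ it has full rank. Thus $u(Q)\geq u(Q_{l-1})=\gamma(Q)+1$, and (\ref{uw}) finishes the proof.
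\end{proof}

We first apply this to the Petri relations of $L_C$.

\begin{proposition}\label{relations}
Let $C\in |H|$ be general. Every Petri relation for $L_C$ has rank $a$. None of them lies in $H^0(L_C(-p))\otimes H^0(M_C)$ or in $H^0(L_C)\otimes H^0(M_C(-p))$ for a point $p\in C$.
\end{proposition}

\begin{proof}
Let $\mu_S:H^0(L)\otimes H^0(M)\rightarrow H^0(H)$ be the multiplication map on $S$. The Petri relations for $L_C$ are the non-zero tensors $t$ such that $\mu_S(t)$ vanishes on $C$. Let $\Theta$ be the cone consisting of the tensors of rank less than $a$, together with the subspaces $H^0(L\otimes \mathcal I_p)\otimes H^0(M)$ and $H^0(L)\otimes H^0(M\otimes \mathcal I_p)$ for all $p\in S$. By (\ref{critical}),
$$\dim\Theta\leq \max\{ab-(b-a+1),\ ab-a+2\}\leq ab-k=g<h^0(H).$$
So the equation of a general $C$ does not lie in $\mu_S(\Theta)$. It remains to show that a non-zero tensor $t$ with $\mu_S(t)=0$ does not lie in $\Theta$.

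Write $t=\sum_{i=1}^m s_i\otimes t_i$, where $m\geq 2$ is the rank of $t$. The members of $|L|$ are irreducible, so the $s_i$ have finitely many common zeros, and the same holds for the $t_i$. Hence the cokernel $Q$ of $(s_1,\ldots,s_m):L^{\vee}\rightarrow \OO_S^{\oplus m}$ is torsion-free, of rank $m-1$, with $c_1(Q)=L$. It is positive because the $s_i$ are linearly independent. As $\sum s_it_i=0$, the $t_i$ define a surjection $Q\rightarrow M\otimes \mathcal I_\zeta$, where $\zeta$ is their scheme of common zeros. Proposition \ref{key} gives $m\geq a$ and $\zeta=\emptyset$. Exchanging the roles of $L$ and $M$, we find that the $s_i$ have no common zero either. Thus $t\notin\Theta$.
\end{proof}

Now let $A$ be a \emph{primitive} line bundle on a smooth curve $C\in |H|$, meaning that $A$ and $K_C\otimes A^{\vee}$ are globally generated. The \emph{Lazarsfeld-Mukai bundle} $E=E_{C,A}$ is the dual of the kernel of $H^0(A)\otimes \OO_S\rightarrow A$. By \cite{L}, it sits in an exact sequence
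\begin{equation}\label{lm}
0\longrightarrow H^0(A)^{\vee}\otimes \OO_S\longrightarrow E\longrightarrow K_C\otimes A^{\vee}\longrightarrow 0,
\end{equation}
it is globally generated with $H^1(E)=H^2(E)=0$, and $v(E)=(h^0(A),H,h^1(A))$. In particular $E$ is positive of degree $2$.

We also need the following result of \cite{L} and \cite{P}: \emph{if $C\in |H|$ is general, then $\mu_0(A)$ is injective for every primitive $A$ such that $E_{C,A}$ is simple.} Let us recall why no hypothesis on $\Pic(S)$ is required. The determinantal scheme of pairs $(C,A)$ with $h^0(A)=u$ and $h^1(A)=w$ has dimension at least $2g-uw$ at each point. By (\ref{lm}), a tangent vector to it is determined by the induced deformation of $E$ together with the subspace $H^0(A)^{\vee}\subset H^0(E)$. If $E$ is simple, the tangent space thus has dimension at most $\dim\Ext^1(E,E)+uw=2g-uw$. The scheme is therefore smooth of dimension $2g-uw$ at such points, and one applies generic smoothness to its projection to $|H|$.

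\begin{proposition}\label{primitive}
Let $C\in |H|$ be general and let $A$ be a primitive line bundle on $C$ having a Petri relation. Then $A\cong L_C$ or $A\cong M_C$.
\end{proposition}

\begin{proof}
The bundle $E=E_{C,A}$ is not simple. We claim that there is an exact sequence
\begin{equation}\label{shape}
0\longrightarrow N\longrightarrow E\longrightarrow Q\longrightarrow 0,
\end{equation}
with $N\in\{L,M\}$ and $v(Q)=(\gamma(Q)+1,\,H-N,\,1)$.

Suppose first that $E$ is indecomposable. Then it has a non-zero endomorphism $\varphi$ with $\varphi^2=0$. Let $N$ be the image of $\varphi$, let $N'\subset \Ker\varphi$ be its saturation in $E$, and put $Q:=E/N'$. Both $N$ and $Q$ are positive, and $\varphi$ induces a surjection $Q\rightarrow N$. From
$$2=\deg N'+\deg Q\geq \deg N+\deg Q$$
we see that both have degree $1$ and that $N'/N$ has finite length. Hence $c_1(N)+c_1(Q)=L+M$, so $c_1(N)\neq c_1(Q)$. By Proposition \ref{key}, $N$ is a line bundle, and then $N'=N$. Since $H^1(E)=H^2(N)=0$, we have $H^1(Q)=0$. Thus $v(Q)=(u(Q),c_1(Q),w(Q))$, and the claim follows from the same proposition.

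Suppose now that $E=E_1\oplus E_2$. Here we count parameters, as in \cite{LC2}. The summands are positive of degree $1$, hence stable, and $H^1(E_i)=0$. We may write $v(E_1)=(u_1,L,w_1)$ and $v(E_2)=(u_2,M,w_2)$, and by (\ref{uw}) there are finitely many possibilities for these vectors. The pair $(E_1,E_2)$ depends on
$$2(\alpha+1-u_1w_1)+2(\beta+1-u_2w_2)$$
parameters. The curve $C$ is the degeneracy locus of $V\otimes \OO_S\rightarrow E$, where $V:=H^0(A)^{\vee}\subset H^0(E)$ is a point of a Grassmannian of dimension $(u_1+u_2)(w_1+w_2)$. Rescaling $E_1$ gives a $\mathbb C^*$-action on this Grassmannian which preserves the degeneracy locus. The point $V$ is not fixed, for otherwise $V$ would split compatibly with $E$, and $C$ would be the sum of a member of $|L|$ and a member of $|M|$. Since $C$ is general in $|H|\cong\PP^g$, we obtain
\begin{align*}
g&\leq 2(\alpha+1-u_1w_1)+2(\beta+1-u_2w_2)+(u_1+u_2)(w_1+w_2)-1\\
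&=2\alpha+2\beta+3+(u_1-u_2)(w_2-w_1).
\end{align*}
Equivalently, $(u_1-u_2)(w_2-w_1)\geq \alpha\beta+1-k$. Lemma \ref{extremal} applies, with $Q$ the summand of larger rank and $N$ the other one. This proves the claim.

Adding Mukai vectors in (\ref{shape}), we find
$$h^0(A)=\gamma(Q)+2=h^1(N_{|C})\quad\mbox{and}\quad h^1(A)=\gamma(N)+2=h^0(N_{|C}).$$
Hence $N_{|C}$ and $K_C\otimes A^{\vee}$ have the same degree on $C$. Since $\Hom(N,\OO_S)=0$, the sequence (\ref{lm}) shows that the composition $N\rightarrow E\rightarrow K_C\otimes A^{\vee}$ is non-zero. Therefore $K_C\otimes A^{\vee}\cong N_{|C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3petri}]
The bundles $L_C$ and $M_C$ have Petri relations because $ab>g$, and these have rank $a$ by Proposition \ref{relations}. Suppose that some other line bundle $A$ has a Petri relation, and choose it with $h^0(A)+h^1(A)$ maximal. By Proposition \ref{primitive} it is not primitive. Replacing $A$ by $K_C\otimes A^{\vee}$ if necessary, we may assume that it has a base point $p$. Then $A':=A(-p)$ has a Petri relation lying in $H^0(A')\otimes H^0(K_C\otimes A'^{\vee}(-p))$, and $h^0(A')+h^1(A')=h^0(A)+h^1(A)+1$. By maximality $A'$ is $L_C$ or $M_C$, which contradicts Proposition \ref{relations}.
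\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}, part 2]
Let $C\in |H|$ be general, so that $[C]\in \cM^r_{g,d}$. Suppose that $[C]\in \cgp_g(a',b')$ with $a'\leq b'$. The line bundle responsible has degree at most $g-1$, so by Theorem \ref{k3petri} it is $L_C$. Hence $a'-b'=a-b$ and $a'\leq h^0(L_C)=a$. All Petri relations for $L_C$ have rank $a$, so also $a\leq a'$, and $(a',b')=(a,b)$. It follows that $\cgp_g$ and $\cM^r_{g,d}$ coincide in a neighbourhood of $[C]$. Any component $Z$ of $\cM^r_{g,d}$ through $[C]$ is therefore a component of $\cgp_g$, and it lies in no other $\cgp^{r'}_{g,d'}$ with $d'\leq g-1$.

To compute $\dim Z$, let $\cW^r_d\rightarrow B$ be the relative Brill-Noether scheme over the versal deformation space of $C$. By \cite{AC} (see also \cite[XXI.5]{ACG}), $\cW^r_d$ is smooth of dimension $3g-3+\rho(g,r,d)$ at every point $(C,A)$ with $h^0(A)=r+1$ and $\mu_1(A)$ injective. By Proposition \ref{gauss} this applies to $(C,L_C)$. Every element of $W^r_d(C)$ has a Petri relation, so $W^r_d(C)=\{L_C\}$ as a set. After shrinking $B$, the proper map $\cW^r_d\rightarrow B$ is thus finite, with source of pure dimension $3g-3-k$. Hence $Z$ has codimension $k$.
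\end{proof}

\section{The Gieseker-Petri locus in small and in large genus}

Eliminating $b$ from (\ref{critical}), we see that the critical pairs in genus $g$ correspond to the pairs $(a,k)$ such that
\begin{equation}\label{arith}
2\leq k\leq a-2,\qquad g\equiv -k \pmod a,\qquad g\geq (a-1)(a+k).
\end{equation}

\begin{proof}[Proof of Corollary \ref{kappa}]
The formula for $\kappa(g)$ follows from Theorem \ref{classification}. Since $a\geq k+2$, the conditions (\ref{arith}) imply $g\geq 2(k+1)^2$. They are satisfied for $g=2(k+1)^2$ and $a=k+2$. This gives the upper bound and the last assertion.

For the lower bound, put $m:=\lceil\sqrt{g/2}\,\rceil$, and let $j\geq 1$ be the least integer such that $e:=g-2(m^2-j^2)\geq 2$. Then $g-2m^2+2(j-1)^2\leq 1$. It follows that $e\leq 4j-1$ and, as $g>2(m-1)^2$, that $j\leq 1+\sqrt{2m}$. We take
$$a:=m-j,\qquad b:=2(m+j)+1,\qquad k:=ab-g=a-e\geq m-5j+1.$$
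If $k\geq 2$, these integers satisfy (\ref{critical}). Since $\kappa(g)\geq 1$, in all cases
\begin{equation}\label{lower}
\kappa(g)\geq m-4-5\sqrt{2m},
\end{equation}
which is the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{genera}]
Call $g$ \emph{pure} if $\kappa(g)=1$. By (\ref{arith}), the genera which are not pure are the members of the arithmetic progressions with difference $a$ and first term $(a-1)(a+k)$, where $2\leq k\leq a-2$. The first terms below $128$ are the following:
\begin{center}
\begin{tabular}{c|l}
$a$ & first terms\\
\hline
$4$ & $18$\\
$5$ & $28,\ 32$\\
$6$ & $40,\ 45,\ 50$\\
$7$ & $54,\ 60,\ 66,\ 72$\\
$8$ & $70,\ 77,\ 84,\ 91,\ 98$\\
$9$ & $88,\ 96,\ 104,\ 112,\ 120$\\
$10$ & $108,\ 117,\ 126$
\end{tabular}
\end{center}
In the range $g<128$, the progressions with $a\leq 6$ leave the genera listed in the corollary and fifteen others. Of these, $60$, $61$, $79$, $89$, $95$, $96$, $101$, $109$, $115$, $121$ are removed by $a=7$, then $84$, $85$, $91$, $125$ by $a=8$, and $120$ by $a=9$. The genera listed in the corollary lie in none of the progressions.

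Assume now that $g\geq 128$ is pure. By (\ref{arith}),
\begin{equation}\label{residues}
g\equiv 0,\pm 1\pmod a\qquad\mbox{whenever}\quad g\geq 2(a-1)^2.
\end{equation}
Taking $a=6,8,9$, we find that $g\equiv 0,\pm1,\pm 17 \pmod{72}$. If $g<242$, then (\ref{residues}) for $a=7$ leaves only $161$, $216$ and $217$. These lie in the progressions of difference $11$ starting at $140$ or $150$. So $g\geq 242$, and $a=12$ gives $g\equiv\epsilon\pmod{72}$ for some $\epsilon\in\{0,\pm1\}$.

The values $287$, $288$, $289$, $359$, $360$, $361$ violate (\ref{residues}) for $a=5$ or $a=7$. So $g\geq 392$, and $a=15$ gives $g\equiv\epsilon\pmod{360}$. The values $719$, $720$, $721$ violate (\ref{residues}) for $a=11$. So $g\geq 1079$, and $a=21$ gives $g\equiv \epsilon\pmod{2520}$. Then $g\geq 2519$, and $a=33$ gives $g\equiv\epsilon\pmod{27720}$. Hence $g\geq 27719$, so that $m\geq 118$ in (\ref{lower}). This yields $\kappa(g)>1$, a contradiction.
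\end{proof}

\end{document}
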